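\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\IZFR}{\mathrm{IZF}_{\mathrm{R}}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The hierarchy of Collection schemes over intuitionistic set theory with Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Replacement implies Collection in classical Zermelo--Fraenkel set theory, but by a theorem of Friedman and \v{S}\v{c}edrov it does not in the intuitionistic theory.
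  We show that no bounded amount of Collection closes this gap.
  Assume that $\ZF$ is consistent.
  Then for every $n \geq 1$, intuitionistic set theory with full Separation, full Replacement and $\Sigma_n$-Collection does not prove $\Pi_n$-Collection, even for families indexed by $\omega$.
  On the other hand, the schemes of $\Sigma_n$-Collection together imply all of Collection.
  Thus $\IZF$ is not finitely axiomatizable over its version with Replacement, nor axiomatizable over it by sentences of bounded quantifier depth.

  The proof uses Kripke models with two nodes, obtained by gluing a rank of the universe to its constructible part.
  In these models Replacement is inherited from the constructible part alone, whereas Collection depends on the whole rank.
\end{abstract}

\section{Introduction}

Intuitionistic Zermelo--Fraenkel set theory comes in two versions.
Both have the axioms of Extensionality, Pairing, Union, Power Set and Infinity, and the full schemes of Separation and $\in$-Induction.
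To these,
\begin{itemize}
  \item
    the theory $\IZFR$ adds \emph{Replacement},
    \[
      \forall x \in a \, \exists! y \, \varphi \;\rightarrow\; \exists b \, \forall y \, (y \in b \leftrightarrow \exists x \in a \, \varphi);
    \]
  \item
    the theory $\IZF$ adds \emph{Collection},
    \[
      \forall x \in a \, \exists y \, \varphi \;\rightarrow\; \exists b \, \forall x \in a \, \exists y \in b \, \varphi.
    \]
\end{itemize}
Collection implies Replacement.
The classical proof of the converse assigns to each $x$ the least rank of a witness $y$, and least ranks are not available intuitionistically.

The two theories behave quite differently.
\citet{myhill} proved that $\IZFR$ has the existence property, and \citet{friedman} proved that $\IZF$ is equiconsistent with $\ZF$.
\citet{friedman-scedrov} then showed that $\IZF$ lacks the existence property, so that Collection is not derivable in $\IZFR$; see also \citet{goodman}.

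This shows that some instance of Collection is missing from $\IZFR$, but not how much of the scheme is missing.
It is conceivable that very little is.
The theory $\IZFR$ already has Separation and Replacement for formulas of every complexity, and only needs a way of making canonical choices.
The single sentence ``every subset of $1$ is $0$ or $1$'' supplies one, since it turns $\IZFR$ into $\ZF$.
Can a single \emph{theorem of $\IZF$} also yield all of Collection?
Does Collection for bounded formulas suffice, or for $\Sigma_n$ formulas with $n$ large enough?
Fragments of Collection have been compared over classical theories without full Replacement \citep{mckenzie}, but I know of no earlier answer to these questions over $\IZFR$.

In this paper we answer all of them in the negative.
Write $\IZF_n$ for $\IZFR$ with Collection for $\Sigma_n$ formulas.
We prove that
\begin{itemize}
  \item
    $\IZF$ is the union of the theories $\IZF_n$ (Theorem \ref{th:prenex});
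  \item
    if $\ZF$ is consistent, then $\IZF_1 \subsetneq \IZF_2 \subsetneq \IZF_3 \subsetneq \dots$, and each step remains strict when all $\Pi_{n+1}$ theorems of $\IZF$ are added to $\IZF_n$ (Theorem \ref{th:strict}); and
  \item
    if $\ZF$ is consistent, then no set of sentences of bounded quantifier depth axiomatizes $\IZF$ over $\IZFR$ (Corollary \ref{cor:not-bounded}).
\end{itemize}

The difficulty is that a separating model must satisfy Replacement at all levels and Collection up to one prescribed level.
In a classical structure these requirements contradict each other.
We meet them by placing the two schemes at different nodes of a Kripke model.
The upper node is $V_\lambda \cap L$.
A set at the lower node has a constructible \emph{label}, which is its value at the upper node, but its set of elements need not be constructible.
Adjoining a root to a classical model is an old technique \citep{smorynski}, known in topos theory as the Freyd cover \citep{lambek-scott}, and Kripke models were already used against Collection by \citet{friedman-scedrov} and \citet{goodman}.
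What we add is a choice of root for which the complexity of Collection can be tracked exactly, together with a use of Easton's theorem to control the two nodes independently.

In Section \ref{sec:prenex} we show that $\IZF$ has prenex normal forms, so that the theories $\IZF_n$ exhaust it.

In Section \ref{sec:labelled} we define the models of labelled sets and show that they inherit each instance of Replacement from $V_\lambda \cap L$.

In Section \ref{sec:collection} we compare Collection in these models with Collection in $V_\lambda$.
Neither direction of the comparison adds a quantifier alternation.

In Section \ref{sec:strict} we arrange that $V_\lambda \cap L$ satisfies much more Replacement than $V_\lambda$ does, and deduce the main theorem.

\section{Prenex forms}
\label{sec:prenex}

Intuitionistic logic does not have prenex normal forms, so it is not evident that the L\'evy hierarchy covers all instances of Collection.
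In this section we check that it does.

\begin{definition}
  A formula is $\Delta_0$ if all its quantifiers are \emph{bounded}, i.e.\@ of the form $\forall x \in y$ or $\exists x \in y$ with $y$ a variable.
  We put $\Sigma_0 = \Pi_0 = \Delta_0$.
  A $\Sigma_{n+1}$ formula is a possibly empty block of existential quantifiers followed by a $\Pi_n$ formula, and dually for $\Pi_{n+1}$.

  The \emph{depth} of a formula is the maximal number of nested unbounded quantifiers in it.
  Connectives and bounded quantifiers do not increase depth.

  The theory $\IZF_n$ is $\IZFR$ together with Collection for all $\Sigma_n$ formulas $\varphi$, with parameters.
\end{definition}

The normal form rests on the fact that the truth values form a set $\mathcal{P}(1)$, to which Collection can be applied.
This device is elementary, and no priority is claimed for it.

\begin{lemma}
  \label{lem:truth-values}
  Let $\psi(z, \bar x)$ be a formula of depth at most $d$ with all free variables displayed.
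  Then $\IZFR$ with Collection for formulas of depth at most $d$ proves
  \[
    \forall T \, \exists b \, \forall z \, \forall \bar x \in T \, \exists z' \in b \, \big(\psi(z, \bar x) \leftrightarrow \psi(z', \bar x)\big).
  \]
\end{lemma}
\begin{proof}
  Let $k$ be the length of $\bar x$, and use Separation to form
  \[
    A = \{ \langle \bar x, p \rangle \in T^k \times \mathcal{P}(1) \mid \exists z' \, (\psi(z', \bar x) \leftrightarrow 0 \in p) \}.
  \]
  For every $w \in A$ there is $z'$ such that
  \[
    \exists \bar x \in T \, \exists p \in \mathcal{P}(1) \, \big(w = \langle \bar x, p \rangle \wedge (\psi(z', \bar x) \leftrightarrow 0 \in p)\big).
  \]
  With $T$ and $\mathcal{P}(1)$ as parameters, this formula has depth at most $d$.
  Let $b$ collect witnesses for it.
  Given $z$ and $\bar x \in T$, put $p = \{ v \in 1 \mid \psi(z, \bar x) \}$.
  Then $\langle \bar x, p \rangle \in A$, and a corresponding witness $z' \in b$ is as required.
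\end{proof}

\begin{theorem}
  \label{th:prenex}
  Every formula of depth at most $d$ is equivalent in $\IZF_{2d}$ to a $\Sigma_{2d}$ formula.
  In particular, $\IZF_{2d}$ proves Collection for formulas of depth at most $d$, and $\IZF$ is the union of the theories $\IZF_n$.
\end{theorem}
\begin{proof}
  We use induction on $d$, the case $d = 0$ being trivial.
  Let $\varphi(\bar a)$ have depth at most $d + 1$.
  List as $Q_i z \, \psi_i(z, \bar x_i)$ the maximal subformulas of $\varphi$ that begin with an unbounded quantifier, and let $\varphi^b$ be obtained by replacing each of them by $Q_i z \in b \, \psi_i(z, \bar x_i)$.
  Let $G(T, b, z)$ be the conjunction of the formulas
  \[
    \forall \bar x_i \in T \, \exists z' \in b \, \big(\psi_i(z, \bar x_i) \leftrightarrow \psi_i(z', \bar x_i)\big)
  \]
  with the statement that $T$ is transitive and contains $\bar a$.
  Both $\varphi^b$ and $G$ have depth at most $d$.

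  Transitive closures exist in $\IZFR$.
  Hence, by the induction hypothesis and Lemma \ref{lem:truth-values}, $\IZF_{2d}$ proves that there are $T$ and $b$ with $\forall z \, G(T, b, z)$; take for $b$ the union of the sets obtained for the individual $\psi_i$.
  For any such $T$ and $b$, and all $\bar x_i \in T$, we have
  \[
    Q_i z \, \psi_i(z, \bar x_i) \leftrightarrow Q_i z \in b \, \psi_i(z, \bar x_i).
  \]
  The quantifiers of $\varphi$ outside the listed subformulas are bounded, so their variables range over elements of $T$.
  Thus $\varphi \leftrightarrow \varphi^b$, and consequently
  \[
    \varphi \;\leftrightarrow\; \exists T \, \exists b \, \forall z \, \big(G(T, b, z) \wedge \varphi^b\big).
  \]
  By the induction hypothesis, $G \wedge \varphi^b$ is equivalent to a $\Sigma_{2d}$ formula, so the right-hand side is equivalent to a $\Sigma_{2d+2}$ formula.
\end{proof}

\section{Labelled sets}
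\label{sec:labelled}

In this section and the next we work in $\ZFC$.
We denote the constructible universe by $L$ and the rank of a set $x$ by $\rk x$.

\begin{definition}
  The class $R$ of \emph{labelled sets} is defined by recursion on rank.
  Its members are the ordered pairs $x = (x^+, x^-)$ such that $x^+ \in L$, $x^-$ is a set of labelled sets, and $z^+ \in x^+$ for all $z \in x^-$.
  We call $x^+$ the \emph{label} of $x$.
\end{definition}

The set $x^-$ is not required to be constructible, and distinct members of it may have the same label.
Nevertheless, the label bounds the whole labelled set.

\begin{lemma}
  \label{lem:rank}
  Every $x \in R$ satisfies $\rk x \leq 3 \cdot \rk x^+ + 2$.
  Hence the labelled sets with label in a given set form a set, and if $\lambda$ is a limit ordinal, then $x \in V_\lambda$ if and only if $x^+ \in V_\lambda$.
\end{lemma}
\begin{proof}
  We use induction on $\rho = \rk x^+$.
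  If $z \in x^-$, then $\rk z^+ < \rho$, so $\rk z < 3 \cdot (\rk z^+ + 1) \leq 3 \cdot \rho$.
  Both components of $x$ thus have rank at most $3 \cdot \rho$, and forming their Kuratowski pair adds $2$.
  For the last assertion, note that $3 \cdot \lambda = \lambda$.
\end{proof}

We shall use the following labelled sets, where $\alpha$ is an ordinal and $t \in L$:
\[
  b_\alpha = \big(V_\alpha \cap L, \, \{ z \in R \mid z^+ \in V_\alpha \}\big),
  \qquad
  \check t = \big(t, \, \{ \check s \mid s \in t \}\big).
\]
Note that $V_\alpha \cap L$ is the $\alpha$th rank as computed in $L$, and so belongs to $L$.

From now on, $\lambda$ is either a limit ordinal greater than $\omega$ or the symbol $\infty$, with $V_\infty = V$.
Assertions about all formulas are to be read as schemes when they involve $\infty$.
We put $M_\lambda = V_\lambda \cap L$ and $R_\lambda = V_\lambda \cap R$.

\begin{definition}
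  The Kripke model $K_\lambda$ has two nodes, a \emph{root} and a \emph{top} above it.
  The structure at the top is $(M_\lambda, \in)$.
  The structure at the root has domain $R_\lambda$, and there $z$ is a member of $x$ if $z \in x^-$.
  Equality is interpreted as identity at both nodes, and the transition map is $x \mapsto x^+$.
  We write $\Vdash_\lambda \varphi(\bar x)$ if the root forces $\varphi(\bar x)$.
\end{definition}

Forcing at the top is classical truth in $M_\lambda$.
At the root, $\bot$, $\wedge$, $\vee$ and $\exists$ are evaluated classically, and
\begin{itemize}
  \item
    $\Vdash_\lambda (\varphi \rightarrow \psi)(\bar x)$ if $M_\lambda \models (\varphi \rightarrow \psi)(\bar x^+)$, and $\Vdash_\lambda \varphi(\bar x)$ implies $\Vdash_\lambda \psi(\bar x)$;
  \item
    $\Vdash_\lambda \forall y \, \varphi(y, \bar x)$ if $M_\lambda \models \forall y \, \varphi(y, \bar x^+)$, and $\Vdash_\lambda \varphi(y, \bar x)$ for all $y \in R_\lambda$.
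\end{itemize}
As in every Kripke model, forcing is sound for intuitionistic logic with equality.
It is also \emph{persistent}: $\Vdash_\lambda \varphi(\bar x)$ implies $M_\lambda \models \varphi(\bar x^+)$.
For bounded quantifiers the clauses become
\begin{itemize}
  \item
    $\Vdash_\lambda \exists y \in a \, \varphi(y, \bar x)$ if $\Vdash_\lambda \varphi(y, \bar x)$ for some $y \in a^-$;
  \item
    $\Vdash_\lambda \forall y \in a \, \varphi(y, \bar x)$ if $M_\lambda \models \forall y \in a^+ \, \varphi(y, \bar x^+)$, and $\Vdash_\lambda \varphi(y, \bar x)$ for all $y \in a^-$.
\end{itemize}

The main property of $K_\lambda$ is that a definable class is a set as soon as it is a set at the top.

\begin{lemma}
  \label{lem:comprehension}
  Let $\bar p \in R_\lambda$.
  If $M_\lambda \models \exists b \, \forall z \, (z \in b \leftrightarrow \varphi(z, \bar p^+))$, then $\Vdash_\lambda \exists b \, \forall z \, (z \in b \leftrightarrow \varphi(z, \bar p))$.
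\end{lemma}
\begin{proof}
  Let $t \in M_\lambda$ be the witness at the top, and let
  \[
    S = \{ z \in R_\lambda \mid {} \Vdash_\lambda \varphi(z, \bar p) \}.
  \]
  By persistence, $z^+ \in t$ for all $z \in S$.
  By Lemma \ref{lem:rank}, $S$ is a set and $b = (t, S)$ belongs to $R_\lambda$.
  The equivalence $z \in b \leftrightarrow \varphi(z, \bar p)$ holds at both nodes by construction.
\end{proof}

\begin{proposition}
  \label{prop:axioms}
  \leavevmode
  \begin{enumerate}[label={(\arabic*)}]
    \item
      \label{itm:basic}
      $K_\lambda$ forces all axioms of $\IZFR$ other than Replacement, and its set of natural numbers is $\check\omega$.
    \item
      \label{itm:replacement}
      $K_\lambda$ forces every instance of Replacement that is true in $M_\lambda$.
    \item
      \label{itm:class-model}
      $K_\infty$ forces every axiom of $\IZF$.
  \end{enumerate}
\end{proposition}
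\begin{proof}
  \emph{\ref{itm:basic} and \ref{itm:replacement}}.
  $M_\lambda$ is either $L$ or a limit rank of $L$ above $\omega$, so it satisfies all axioms other than possibly Replacement.
  Pairing, Union, Power Set and the instances of Separation and Replacement all have the form
  \[
    \forall \bar p \, \big(H(\bar p) \rightarrow \exists b \, \forall z \, (z \in b \leftrightarrow \varphi(z, \bar p))\big),
  \]
  where $H$ is trivial except in the case of Replacement.
  Suppose that such a sentence is true in $M_\lambda$ and that $\Vdash_\lambda H(\bar p)$.
  Then $M_\lambda \models H(\bar p^+)$, so the conclusion holds at the top, and by Lemma \ref{lem:comprehension} it is forced at the root.

  If $\Vdash_\lambda \forall z \, (z \in x \leftrightarrow z \in y)$, then $x^- = y^-$, and $x^+ = y^+$ because $M_\lambda$ is transitive.
  This proves Extensionality.

  For $\in$-Induction, assume $\Vdash_\lambda \forall x \, (\forall z \in x \, \varphi(z) \rightarrow \varphi(x))$.
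  By persistence and $\in$-Induction in $M_\lambda$, the formula $\forall x \, \varphi(x)$ holds at the top.
  Hence $\varphi(x)$ is forced at the root whenever $\varphi(z)$ is forced for all $z \in x^-$.
  By induction on rank it is forced for all $x$.

  Finally, $\check 0$ is forced to be empty and $(k+1)\check{\ }$ is forced to be the successor of $\check k$, so $\check\omega$ is forced to be inductive.
  If $w$ is forced to be inductive, then $\omega \subseteq w^+$, and $\check k \in w^-$ for all $k$ by induction.
  Thus $\Vdash_\lambda \check\omega \subseteq w$.

  \emph{\ref{itm:class-model}}.
  Only Collection remains, and it is true in $L$.
  Let $\Vdash_\infty \forall x \in a \, \exists y \, \varphi$.
  By Collection in $V$ there is an ordinal $\alpha$ such that every $x \in a^-$ has a witness at the root with label in $V_\alpha$, and every $s \in a^+$ has a witness at the top in $V_\alpha \cap L$.
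  Then $\Vdash_\infty \forall x \in a \, \exists y \in b_\alpha \, \varphi$.
\end{proof}

\section{Collection in the models of labelled sets}
\label{sec:collection}

Lemma \ref{lem:comprehension} does not apply to Collection, whose conclusion does not specify a set by its elements.
A set that collects witnesses at the top may miss the labels of all witnesses at the root.
We now show that the amount of Collection in $K_\lambda$ can be prescribed by choosing $V_\lambda$ suitably.

We call a condition $\Sigma_n^{\ZFC}$ if it is equivalent in $\ZFC$ to a $\Sigma_n$ formula, and similarly for $\Pi_n^{\ZFC}$.
Both classes are closed under conjunction, disjunction and bounded quantification, and membership in $L$ is $\Sigma_1^{\ZFC}$ \citep[Chapter 13]{jech}.

\begin{theorem}[see \citet{bagaria}, Section 1]
  \label{th:correct}
  Let $n \geq 1$, and let $C^{(n)}$ be the class of ordinals $\lambda$ such that all $\Sigma_n$ formulas are absolute between $V_\lambda$ and $V$.
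  Then $C^{(n)}$ is closed and unbounded, its members are uncountable strong limit cardinals, and membership in it is $\Pi_n^{\ZFC}$.
\end{theorem}

We shall use the following immediate consequence of the definition, which we call the \emph{witness property}.
If $\lambda \in C^{(n)}$, and a $\Sigma_n^{\ZFC}$ condition with parameters in $V_\lambda$ is satisfied by some set, then it is satisfied by a member of $V_\lambda$.
Here the condition is evaluated in $V$ both times.

\begin{lemma}
  \label{lem:complexity}
  Let $n \geq 1$ and let $\varphi$ be a $\Sigma_n$ formula.
  Then $L \models \varphi(\bar t)$, for $\bar t \in L$, and $\Vdash_\infty \varphi(\bar x)$, for $\bar x \in R$, are expressed by $\Sigma_n^{\ZFC}$ conditions.
  The same holds with $\Pi_n$ in place of $\Sigma_n$.
\end{lemma}
\begin{proof}
  Membership in $R$ is $\Sigma_1^{\ZFC}$.
  Indeed, $x \in R$ if and only if $x$ belongs to a set $X$ of pairs such that all $y \in X$ satisfy $y^+ \in L$, $y^- \subseteq X$ and $\forall z \in y^- \, (z^+ \in y^+)$.

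  If $\varphi$ is $\Delta_0$, then the clauses for connectives and bounded quantifiers express both relations by $\Delta_0$ conditions.
  We continue by induction on the quantifier prefix.
  Restricting an existential quantifier to one of the $\Sigma_1^{\ZFC}$ classes $L$ and $R$ preserves $\Sigma_n^{\ZFC}$, and restricting a universal quantifier preserves $\Pi_n^{\ZFC}$.
  The extra conjunct in the forcing clause for a $\Pi_n$ formula $\forall y \, \psi$ says that this formula holds in $L$, which is $\Pi_n^{\ZFC}$ as well.
\end{proof}

\begin{lemma}
  \label{lem:transfer}
  Let $n \geq 1$ and $\lambda \in C^{(n)}$, and let $\varphi$ be a $\Sigma_n$ or $\Pi_n$ formula.
  Then for all $\bar t \in M_\lambda$ and $\bar x \in R_\lambda$,
  \[
    M_\lambda \models \varphi(\bar t) \iff L \models \varphi(\bar t),
    \qquad
    \Vdash_\lambda \varphi(\bar x) \iff {} \Vdash_\infty \varphi(\bar x).
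  \]
\end{lemma}
\begin{proof}
  We use induction on the quantifier prefix.
  The conditions for $\Delta_0$ formulas do not mention $\lambda$.
  If $\varphi$ is $\exists y \, \psi$, then $\psi$ is $\Sigma_n$.
  By Lemma \ref{lem:complexity}, being a witness for $\varphi$ at a given node of $K_\infty$ is then a $\Sigma_n^{\ZFC}$ condition on $y$.
  If $\varphi$ is $\forall y \, \psi$, then $\psi$ is $\Pi_n$, and being a counterexample at a given node of $K_\infty$ is a $\Sigma_n^{\ZFC}$ condition.
  In both cases, if there is such a $y$, then by the witness property there is one in $V_\lambda$.
  The claim follows from the induction hypothesis for $\psi$.
\end{proof}

\begin{proposition}
  \label{prop:collection-holds}
  Let $n \geq 1$ and $\lambda \in C^{(n)}$.
  Then $K_\lambda$ forces $\Sigma_n$-Collection and every $\Pi_{n+1}$ sentence provable in $\IZF$.
\end{proposition}
\begin{proof}
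  Let $\varphi$ be $\Sigma_n$, let $a, \bar p \in R_\lambda$, and assume $\Vdash_\lambda \forall x \in a \, \exists y \, \varphi(x, y, \bar p)$.
  Consider the conjunction of the following conditions on a set $X$:
  \begin{align*}
    & \forall x \in a^- \, \exists y \in X \, \big(y \in R \text{ and } \Vdash_\infty \varphi(x, y, \bar p)\big), \\
    & \forall s \in a^+ \, \exists t \in X \, \big(t \in L \text{ and } L \models \varphi(s, t, \bar p^+)\big).
  \end{align*}
  It is $\Sigma_n^{\ZFC}$ by Lemma \ref{lem:complexity}, and it is satisfied by $X = V_\lambda$ by Lemma \ref{lem:transfer}.
  By the witness property it is satisfied by some $X \subseteq V_\alpha$ with $\alpha < \lambda$.
  Then $b_\alpha \in R_\lambda$, and a second application of Lemma \ref{lem:transfer} gives
  \[
    \Vdash_\lambda \forall x \in a \, \exists y \in b_\alpha \, \varphi(x, y, \bar p).
  \]

  We must also verify the instance at the top.
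  Every $t \in M_\lambda$ is the label of $(t, \emptyset)$.
  When $a^- = \emptyset$, the hypothesis of Collection is forced at the root as soon as it is true at the top.
  So this case follows from the previous one by persistence.

  Finally, let $\forall \bar x \, \psi$ be a theorem of $\IZF$ with $\psi$ a $\Sigma_n$ formula.
  It is forced in $K_\infty$ by Proposition \ref{prop:axioms}.
  By Lemma \ref{lem:transfer}, $\psi$ holds for all arguments at both nodes of $K_\lambda$.
\end{proof}

To make Collection fail at the next level, we need $K_\lambda$ to express truth in $V_\lambda$.
Forgetting labels defines a map
\[
  \pi : R_\lambda \rightarrow V_\lambda, \qquad \pi(x) = \{ \pi(z) \mid z \in x^- \}.
\]
It takes values in $V_\lambda$ because $\rk \pi(x) \leq \rk x^+$.
It is surjective, since $\hat w = (\rk w, \{ \hat v \mid v \in w \})$ defines by recursion a preimage of $w \in V_\lambda$.

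We also need a parameter that distinguishes the two nodes.
Let $U(u)$ be the $\Delta_0$ formula $\exists z \in u \, (z = z)$, and let $\mathbf{u} = (\{ \emptyset \}, \emptyset)$.
Then $U(\mathbf{u})$ holds at the top and is not forced at the root.

\begin{lemma}
  \label{lem:translation}
  Let $n \geq 1$.
  For every $\Pi_n$ formula $\chi(\bar x)$ there is a $\Pi_n$ formula $\chi^*(\bar x, u)$, independent of $\lambda$, such that
  \begin{enumerate}[label={(\arabic*)}]
    \item
      \label{itm:top-trivial}
      $M_\lambda \models \chi^*(\bar t, \mathbf{u}^+)$ for all $\bar t \in M_\lambda$; and
    \item
      \label{itm:root-truth}
      for all $\bar x \in R_\lambda$, we have $\Vdash_\lambda \chi^*(\bar x, \mathbf{u})$ if and only if $V_\lambda \models \chi(\pi(\bar x))$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Call a relation on $R_\lambda$ \emph{bounded} if it is given by $\Vdash_\lambda \delta(\bar x, \mathbf{u})$ for a $\Delta_0$ formula $\delta$.
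  The relations $x = y$ and $z \in x^-$ are bounded.
  Bounded relations are closed under conjunction and under the quantifiers $\exists z \in x^-$.
  They are also closed under complement, because $\delta \rightarrow U(\mathbf{u})$ is forced at the root exactly if $\delta$ is not.
  Thus they are closed under all classical connectives and under both quantifiers over $x^-$.

  For $E \in R_\lambda$, write $y \sim_E z$ if there is $e \in E^-$ with $e^- = \{ y, z \}$.
  Call $(T, E) \in R_\lambda^2$ a \emph{certificate} for $\bar v$ if
  \begin{itemize}
    \item
      $T^-$ contains $\bar v$, and $z^- \subseteq T^-$ for all $z \in T^-$; and
    \item
      for all $y, z \in T^-$, we have $y \sim_E z$ if and only if
      \[
        \forall y' \in y^- \, \exists z' \in z^- \, (y' \sim_E z')
        \quad\text{and}\quad
        \forall z' \in z^- \, \exists y' \in y^- \, (y' \sim_E z').
      \]
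  \end{itemize}
  This is a bounded relation in $T$, $E$ and $\bar v$.
  By induction on rank, for every certificate the relation $\sim_E$ agrees on $T^-$ with $\pi(y) = \pi(z)$.
  Certificates exist.
  Choose $\alpha < \lambda$ such that the labels of $\bar v$ lie in $V_\alpha$, and take $T = b_\alpha$ and
  \[
    E = \Big(V_{\alpha + 1} \cap L, \, \big\{ (\{ y^+, z^+ \}, \{ y, z \}) \bigm| y, z \in T^-, \, \pi(y) = \pi(z) \big\}\Big).
  \]

  Now write $\chi$ as $n$ alternating blocks of quantifiers followed by a $\Delta_0$ formula $\theta(\bar v)$.
  In $\theta$, read $y = z$ as $y \sim_E z$, read $y \in z$ as $\exists z' \in z^- \, (y \sim_E z')$, let quantifiers bounded by $z$ range over $z^-$, and read the connectives classically.
  This gives a bounded relation $\theta^E(\bar v)$.
  By induction on $\theta$, it is equivalent to $\theta(\pi(\bar v))$ whenever $(T, E)$ is a certificate for $\bar v$.
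  Hence $\theta(\pi(\bar v))$ is equivalent to each of the statements
  \begin{align*}
    & \exists T, E \in R_\lambda \, \big((T, E) \text{ is a certificate for } \bar v \text{, and } \theta^E(\bar v)\big), \\
    & \forall T, E \in R_\lambda \, \big(\text{if } (T, E) \text{ is a certificate for } \bar v \text{, then } \theta^E(\bar v)\big).
  \end{align*}

  Choose the statement whose quantifier is that of the $n$th block of $\chi$, and let $\delta(\bar v, T, E, u)$ be a $\Delta_0$ formula defining the bounded relation in parentheses.
  We define $\chi^*$ by appending $T$ and $E$ to the $n$th block and replacing $\theta$ by $\delta \vee U(u)$.
  This is a $\Pi_n$ formula.

  For $u = \mathbf{u}$, the matrix $\delta \vee U(u)$ is true at the top for all arguments.
  So is every formula obtained from it by prefixing quantifiers, which proves \ref{itm:top-trivial}.
  For the same reason the condition on the top in the forcing clause for $\forall$ is always met, and the prefix of $\chi^*$ is evaluated classically over $R_\lambda$.
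  At the root the matrix is forced if and only if $\delta$ is.
  Since $\pi$ is surjective, \ref{itm:root-truth} follows.
\end{proof}

\begin{proposition}
  \label{prop:collection-fails}
  For every $n \geq 1$ there is a $\Pi_n$ formula $\psi_n(x, y, u)$ for which $\ZFC$ proves the following.
  If $\lambda$ is the supremum of the first $\omega$ members of $C^{(n)}$, then $K_\lambda$ does not force
  \begin{equation}
    \label{eq:instance}
    \forall u \, \big(\forall x \in \omega \, \exists y \, \psi_n(x, y, u) \rightarrow \exists b \, \forall x \in \omega \, \exists y \in b \, \psi_n(x, y, u)\big).
  \end{equation}
\end{proposition}
\begin{proof}
  By Theorem \ref{th:correct}, the condition ``$y$ is a strictly increasing function from the natural number $x$ to $C^{(n)}$'' is equivalent in $\ZFC$ to a $\Pi_n$ formula $\chi(x, y)$.
  We put $\psi_n = \chi^*$.

  Let $\lambda_0 < \lambda_1 < \dots$ be the first $\omega$ members of $C^{(n)}$.
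  Their supremum $\lambda$ lies in $C^{(n)}$, so $\chi$ is absolute for $V_\lambda$.
  For each $k \in \omega$, the sequence $\langle \lambda_i \mid i < k \rangle$ belongs to $V_\lambda$ and is a witness for $\chi(k, y)$.
  We have $\pi(\check k) = k$, so Lemma \ref{lem:translation} and the surjectivity of $\pi$ give
  \[
    \Vdash_\lambda \forall x \in \check\omega \, \exists y \, \psi_n(x, y, \mathbf{u}).
  \]

  Suppose that $\Vdash_\lambda \forall x \in \check\omega \, \exists y \in b \, \psi_n(x, y, \mathbf{u})$ for some $b \in R_\lambda$.
  Then for every $k$, the set $\pi(b)$ contains an increasing sequence of $k + 1$ members of $C^{(n)}$.
  The last of these is at least $\lambda_k$.
  Thus $\rk \pi(b) \geq \lambda$, which contradicts $\pi(b) \in V_\lambda$.
\end{proof}

\section{Strictness of the hierarchy}
\label{sec:strict}

It remains to obtain Replacement in the model of Proposition \ref{prop:collection-fails}.
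If $V = L$, then $M_\lambda = V_\lambda$, and Replacement fails at the top.
We need a universe in which $V_\lambda \cap L$ has much better closure properties than $V_\lambda$.
Since a derivation uses only finitely many axioms, the following theorem suffices.

\begin{theorem}[\citet{easton}; \citet{jech}, Theorem 15.18]
  \label{th:easton}
  Assume $\ZFC$ and the generalized continuum hypothesis.
  Let $F$ be a definable, weakly increasing function from the infinite regular cardinals to the cardinals such that $\operatorname{cf} F(\kappa) > \kappa$ for all $\kappa$.
  Then there is a definable class forcing that preserves $\ZFC$, cardinals and cofinalities, and forces $2^\kappa = F(\kappa)$ for all infinite regular $\kappa$.
\end{theorem}

\begin{lemma}
  \label{lem:universe}
  Let $\Phi$ be a finite set of axioms of $\ZF$.
  If $\ZF$ is consistent, then so is $\ZFC$ together with the statement that $V_\lambda \cap L \models \Phi$ for every uncountable strong limit cardinal $\lambda$.
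\end{lemma}
\begin{proof}
  We start from $\ZFC + V = L$.
  By the reflection theorem there is a definable closed unbounded class $D$ of ordinals such that $V_\alpha \models \Phi$ for all $\alpha \in D$.
  For infinite regular $\kappa$, let $F(\kappa)$ be the least cardinal above $\min \{ \alpha \in D \mid \alpha > \kappa \}$.
  Then $F$ is weakly increasing, and $F(\kappa)$ is a successor cardinal above $\kappa$.
  So Theorem \ref{th:easton} applies.

  In the extension, $L$ is the ground model.
  Let $\lambda$ be an uncountable strong limit cardinal there.
  The regular cardinals are cofinal in $\lambda$, and each infinite regular $\kappa < \lambda$ satisfies $F(\kappa) = 2^\kappa < \lambda$.
  Hence $D$ is unbounded in $\lambda$, and $\lambda \in D$.
  The $\lambda$th rank of the ground model is $V_\lambda \cap L$, which therefore satisfies $\Phi$.
\end{proof}

\begin{theorem}
  \label{th:strict}
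  Assume that $\ZF$ is consistent, and let $n \geq 1$.
  Then $\IZF_n$, together with all $\Pi_{n+1}$ sentences provable in $\IZF$, does not prove the case \eqref{eq:instance} of $\Pi_n$-Collection.
  In particular, $\IZF_{n+1}$ is strictly stronger than $\IZF_n$, and $\Delta_0$-Collection does not imply $\Pi_1$-Collection over $\IZFR$.
\end{theorem}
\begin{proof}
  Suppose that there is a derivation of \eqref{eq:instance}, and let $\Phi$ be the finite set of instances of Replacement used in it.
  We argue in the consistent theory provided for $\Phi$ by Lemma \ref{lem:universe}.
  Let $\lambda$ be the supremum of the first $\omega$ members of $C^{(n)}$.
  By Theorem \ref{th:correct}, $\lambda$ belongs to $C^{(n)}$ and is an uncountable strong limit cardinal, so $M_\lambda \models \Phi$.

  By Propositions \ref{prop:axioms} and \ref{prop:collection-holds}, $K_\lambda$ forces every axiom used in the derivation.
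  By soundness it forces \eqref{eq:instance}.
  This contradicts Proposition \ref{prop:collection-fails}.
\end{proof}

\begin{corollary}
  \label{cor:not-bounded}
  Assume that $\ZF$ is consistent, and let $\Gamma$ be a set of sentences of bounded depth that are provable in $\IZF$.
  Then $\IZFR + \Gamma$ does not prove Collection.
  In particular, $\IZF$ is not finitely axiomatizable over $\IZFR$.
\end{corollary}
\begin{proof}
  Let $d \geq 1$ bound the depths, and put $n = 2d$.
  By Theorem \ref{th:prenex}, each member of $\Gamma$ is equivalent in $\IZF_n$ to a $\Sigma_n$ sentence.
  That sentence is $\Pi_{n+1}$ and provable in $\IZF$.
  Thus $\IZFR + \Gamma$ follows from the theory of Theorem \ref{th:strict}.
\end{proof}

\begin{remark}
  The consistency assumption cannot be weakened.
  If $\ZF$ is inconsistent, then so is $\IZF$ by \citet{friedman}, and then $\IZF$ is axiomatized by the single sentence $\bot$.
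\end{remark}

\begin{remark}
  Every intermediate propositional logic other than classical logic is valid on the Kripke frame with two comparable nodes.
  Theorem \ref{th:strict} and Corollary \ref{cor:not-bounded} therefore remain true if all substitution instances of the theorems of such a logic are added to $\IZFR$.
  Among these logics, only the classical one collapses the hierarchy.
\end{remark}

\section{Conclusion}

The gap between Replacement and Collection in intuitionistic set theory reopens at every level $n \geq 1$ of the L\'evy hierarchy.
The theories $\IZF_n$ form a strictly increasing chain whose union is $\IZF$, although each of them has Separation and Replacement for all formulas.

The models explain this by the form of the two schemes.
Replacement asserts that a given class is a set, and for labelled sets this can be checked at the top.
Collection asks for a set that meets many classes at once.
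Its truth at the root depends on witnesses that the top cannot distinguish.

Two better-known problems about these theories are not settled here.
One is whether $\IZFR$ has the consistency strength of $\ZF$.
Our models have a classical top that satisfies the required instances of Replacement, so they give no upper bound below $\ZF$.
For the same reason they do not show that the theories $\IZF_n$ differ in consistency strength.
The other problem is whether $\IZF$ proves the Reflection scheme, for which a counterexample would have to satisfy all of Collection.

\end{document}
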